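# Bounds polynomial in the level for $S$-integral points on modular curves

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $N\ge 2$ and let $G$ be a subgroup of $\mathrm{GL}_2(\mathbb Z/N\mathbb Z)$ containing $-1$. The modular curve $X_G$ of level $N$ is defined over the subfield of $\mathbb Q(\zeta_N)$ fixed by $\det G$. Let $K$ be a number field containing this subfield, and let $S$ be a set of $s$ places of $K$ including the infinite ones. We study the set
$$Y_G(\mathcal O_S)=\{P\in X_G(K): j(P)\in\mathcal O_S\}$$
of $S$-integral points, measured by the absolute logarithmic height $h(j(P))$.

By Siegel's theorem this set is finite if $X_G$ has positive genus or at least three cusps. Bilu [3], [4] combined the modular units of Kubert and Lang [10] with Baker's method to make this effective for curves with at least three cusps, and for $X_0(N)$ of positive genus. Explicit bounds were given by Bajolet and Sha [2], Sha [19], [20] and Cai [7], [8]. For fixed $K$ and $S$ and an arbitrary curve with at least three cusps, the best bound has the form $N^{O(sN)}$. It is exponential because it rests on one linear form in up to about $s\varphi(N)$ logarithms.

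Runge's method gives far smaller bounds. Bilu and Parent [5] obtained $N^{O(s)}$, and Zywina [23] improved this further. The method requires the cusps to form more than $s$ Galois orbits over $K$. This condition fails for any given curve once $S$ is large, and it fails already for the $\mathbb Z$-points of the non-split Cartan curves $X_{\rm ns}^+(p)$. It has remained open whether a bound polynomial in the level holds without it.

We prove such a bound for every $K$ and $S$. A point close to a cusp yields many small linear forms in logarithms, and over a suitable field their number is proportional to the number of logarithms. We show that in this situation the transcendence estimate is polynomial in the rank and the degree. As a consequence, the number of exceptional primes in Serre's open image theorem is bounded uniformly for elliptic curves over $K$ with $S$-integral $j$-invariant.

Section 2 contains the statement and Section 3 the proof. Section 4 compares the result with the known bounds, and Section 5 gives the application to Galois representations.

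## 2 Notation and the Theorem

Let $d$ and $\Delta_K$ be the degree and discriminant of $K$. Let $Q$ be the largest norm of a prime ideal in $S$, with $Q=1$ if there is none. Put
$$Z=2NQ|\Delta_K|.$$
We have $d\le 2s$ and $s\le d(Q+1)$, and Minkowski's bound then gives $d,s\le Z$. The constants $c,c',c_1,c_2,\dots$ and those implied by $O(\cdot)$ are absolute and effectively computable.

Absolute values extend the usual ones of $\mathbb Q$. If $L$ has degree $D$ and $\alpha\in L^*$, then $\bigl|\log|\alpha|_w\bigr|\le Dh(\alpha)$ at every place $w$ (Liouville's inequality). Moreover, either $\alpha$ is a root of unity of order at most $2D^2$, or
$$h(\alpha)\ge\delta:=(11D^3)^{-1}$$
(see [22], Chapter 3).

**Theorem** *Suppose that $X_G$ has at least three cusps, or that $X_G=X_0(N)$ with $N$ a prime other than $2,3,5,7,13$. Then every $P\in Y_G(\mathcal O_S)$ satisfies*
$$h(j(P))\le (2NQ|\Delta_K|)^{cs}.\tag{1}$$

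**Remarks**

1. For composite $N$ the curve $X_0(N)$ has at least three cusps. So the Theorem covers every $X_0(N)$ to which Siegel's theorem applies.

2. We have not computed $c$, and our argument does not remove $s$ from the exponent.

## 3 Proof of the Theorem

We first prove an estimate for simultaneous linear forms, together with a counting lemma that verifies its hypothesis. We then construct the linear forms from modular units. The last step is the choice of the field over which we work.

### 3.1 Simultaneous linear forms in logarithms

Let $L$ be a number field of degree $D$ and $w$ a place of $L$. Let $p$ be the residue characteristic of $w$, with $p=1$ if $w$ is infinite. Let $\Gamma\subset L^*$ be a finitely generated group of rank $r$, consisting of $w$-units if $w$ is finite. Assume that $\Omega\ge1$ has the following property.

$(*)$ *For every $R>0$, the group $\Gamma$ has a subset with at least $R^r/\Omega$ elements in which all quotients have height at most $R$.*

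**Proposition 1** *Let $t\ge1$, and let $V_1,\dots,V_t\in\Gamma$ be multiplicatively independent and of height at most $B$, where $B\ge3$. If $|V_k-1|_w\le e^{-U}$ for all $k$, then*
$$U\le (2Dr\log B)^{c_1r/t}\bigl((8p)^D\Omega\bigr)^{c_1/t}.\tag{2}$$

The proof uses Schneider's method in several variables with Laurent's interpolation determinants, as in [11] and [22], Chapter 7. We need two lemmas.

**Lemma 1** *Let $\Lambda$ be a torsion-free abelian group with a subadditive function $\|\cdot\|$ such that $\|nz\|=|n|\,\|z\|$, and $\|z\|\ge\delta$ for $z\neq0$. Let $z_1,\dots,z_k$ be independent elements of norm at most $B_0$, where $B_0\ge1$. There is an integer $I\geq1$ such that every $z\in\Lambda$ of norm at most $B_0$ in their rational span satisfies*
$$Iz=\sum x_iz_i,\qquad x_i\in\mathbb Z,\qquad I,\ |x_i|\le(2kB_0/\delta)^k .$$

**Proof:** Let $\Lambda'$ be the part of $\Lambda$ in the rational span, and let $I$ be the index of $\bigoplus\mathbb Zz_i$ in $\Lambda'$. The quotient embeds in $(\mathbb R/\mathbb Z)^k$. Cut this torus into cubes of side $(\lfloor kB_0/\delta\rfloor+1)^{-1}$. Two classes in the same cube have representatives whose difference has norm less than $\delta$, so they coincide. This bounds $I$. By Cramer's rule, a non-zero $|x_i|$ is the index obtained on replacing $z_i$ by $z$, so it obeys the same bound. □

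The next lemma is a case of Philippon's zero estimate [15]; see also [22], Theorem 5.1. Here $\mathbb K$ is $\mathbb C$ or $\mathbb C_p$.

**Lemma 2** *Let $\Sigma$ be a finite subset of the group $\mathbb K^m\times\mathbb K^*$ containing the identity. Suppose that a non-zero polynomial, of total degree at most $T$ in the first $m$ variables and of degree at most $J$ in the last, vanishes at all products of $m+1$ elements of $\Sigma$, where $T,J\geq1$. Then $\Sigma$ meets at most $2(m+1)T^\kappa J$ cosets of some proper subgroup $\mathcal H_0\times\mathcal H_1$, where $\mathcal H_0$ is a linear subspace of codimension $\kappa$ and $\mathcal H_1$ is $\{1\}$ or $\mathbb K^*$.*

**Proof of Proposition 1:** We may assume $U\ge3$. Embed $L$ in $\mathbb K$ according to $w$.

*Step 1: the logarithms.* If $w$ is infinite, put
$$\Lambda=\{z\in\mathbb C: e^z\in\Gamma\},\qquad \|z\|=\max\{h(e^z),|z|/D\}.$$
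If $w$ is finite, put
$$\Lambda=\{z\in\mathbb C_p:|z|\le 1/8,\ e^z\in\Gamma\},\qquad\|z\|=h(e^z).$$
The rank $\rho$ of $\Lambda$ is $r+1$ or $r$ respectively, and Lemma 1 applies in both cases. The numbers $\xi_k=\log V_k\in\Lambda$ are independent, with $|\xi_k|\le2e^{-U}$ and $\|\xi_k\|\le B$. Let $\mathcal M$ be their rational span.

Put $\Omega'=30\cdot4^r(8p)^D\Omega$. For every $R\ge30$, the group $\Lambda$ has a subset $\Sigma_0$ of diameter at most $R$ with
$$\#\Sigma_0\ge R^\rho/\Omega'.$$
Indeed, for infinite $w$, apply $(*)$ with $R/4$ and take all logarithms with imaginary part in $[0,R/2]$. For finite $w$, the subgroup $|\alpha-1|_w\le1/8$ has index at most $(8p)^D$ in the $w$-units. Take the largest part of the set in $(*)$ lying in one coset, divide by one of its members, and take logarithms.

*Step 2: the parameters.* Put
$$B_1=2r(2\rho RB/\delta)^\rho,\quad T=\lceil210r^2DR\rceil,\quad J=\lceil140rD\log B_1\rceil,\quad A=4rTJ.$$
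Then $A\le\Theta R\log R$, where $\Theta=(2Dr\log B)^{O(1)}$ does not depend on $R$. Choose
$$R=30\,(2\Omega')^{2/t}(2\rho\Theta)^{2\rho/t}.$$
Since $(\log R)^\rho\le(2\rho)^\rho R^{1/2}$, we obtain $\#\Sigma_0\ge2A^{\rho-t}$. As $TJ\le\Theta R^2$, inequality (2) will follow from $U\le TJ$. Assume therefore that $U>TJ$.

For $\Sigma\subset\Lambda$, let $m(\Sigma)$ be the dimension of the span of its differences in $(\Lambda\otimes\mathbb Q)/\mathcal M$. Thus $m(\Sigma)\le\rho-t\le r$. Among the subsets of $\Sigma_0$ with
$$\#\Sigma\ge2A^{m(\Sigma)},\tag{3}$$
choose one for which $m=m(\Sigma)$ is minimal, and translate it so that $0\in\Sigma$. Let $z_1,\dots,z_m\in\Sigma$ be a basis of its span modulo $\mathcal M$.

Let $\Sigma^*$ be the set of sums of $m+1$ elements of $\Sigma$. By Lemma 1, every $z\in\Sigma^*$ satisfies
$$Iz=\sum_{i=1}^m X_i(z)z_i+\sum_{k=1}^t y_k(z)\xi_k,$$
where all coefficients are integers of modulus at most $B_1$. Here $I$ does not depend on $z$, and the $X_i$ are additive. With $\phi(X)=I^{-1}\sum X_iz_i$ we get
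$$|z-\phi(X(z))|\le B_1^2e^{-U}.\tag{4}$$

If $m=0$, take $z\ne0$ in $\Sigma$. Then $0<|e^z-1|\le2B_1^2e^{-U}$, whereas Liouville's inequality gives $|e^z-1|\ge e^{-D(R+1)}$. This contradicts $U>TJ$. Hence $m\ge1$.

*Step 3: the determinant.* Consider the matrix with entries $X(z)^ae^{lz}\in L$. Its rows are indexed by $z\in\Sigma^*$, and its columns by the pairs $(a,l)$ with $a\in\mathbb Z_{\ge0}^m$, $|a|\le T$ and $0\le l\le J$. There are $M=(J+1)\binom{T+m}{m}$ columns. We claim that every $M\times M$ minor $\Delta$ vanishes.

Put $W=2T\log B_1+3rJR$ and $k_0=\lceil15DW\rceil$. The choice of $T$ and $J$ gives
$$k_0+T\le17DW\le TJ/(2r),\qquad U\ge2k_0.\tag{5}$$
We have $\|z\|\le2rR$ on $\Sigma^*$, and $\log M\le J+rT$. Hence
$$h(\Delta)\le M(\log M+T\log B_1+2rJR)\le MW.\tag{6}$$

Every entry has absolute value at most $e^{DW}$. Using (4) and (5), replace $z$ by $\phi=\phi(X(z))$ in the exponential, and then truncate its Taylor series. We have $|l\phi|\le k_0/15$ for infinite $w$ and $|l\phi|\le1/8$ for finite $w$. Therefore
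$$X^ae^{lz}=X^a\sum_{k<k_0}\frac{(l\phi)^k}{k!}+\text{error},\qquad|\text{error}|\le2e^{DW-k_0}.$$
Take the non-zero linear form $\phi$ as one of $m$ coordinates on $\mathbb K^m$. The main terms are then polynomials of degree less than $k_0+T$ in $\phi$, and of total degree at most $T$ in the other coordinates. By (5) they span a space of dimension at most
$$(k_0+T)\binom{T+m-1}{m-1}\le\frac M2.$$
Expand $\Delta$ by multilinearity in the columns. Every non-zero term contains at least $M/2$ error columns, so
$$\frac1M\log|\Delta|\le\log(4M)+DW-\frac{k_0}2<-DW.$$
By (6) and Liouville's inequality, $\Delta=0$.

*Step 4: the zero estimate.* The columns are therefore linearly dependent, and Lemma 2 applies to the points $(X(z),e^z)$ with $z\in\Sigma$. It gives a subset $\Sigma'\subset\Sigma$ which maps into a single coset of $\mathcal H_0\times\mathcal H_1$ and satisfies
$$\#\Sigma'\ge 2A^m/(4rT^\kappa J).$$
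If $\kappa\ge1$, then $m(\Sigma')\le m-\kappa$ and $\#\Sigma'\ge2A^{m-\kappa}$. So $\Sigma'$ satisfies (3), contrary to the minimality of $m$. If $\kappa=0$, then $\mathcal H_1=\{1\}$, and $e^z$ is constant on a set of at least $2T$ elements. But a fibre of the exponential contains at most $DR+1<2T$ elements of $\Sigma$. This contradiction proves the proposition. □

### 3.2 Elements of small height

Let $S'$ be a set of $s'$ places of $L$, including the infinite ones, whose finite members have residue characteristic at most $Q$. Write $D_u$ for the local degree at a place $u$.

**Lemma 3** *Let $H\ge1$, and let $V_1,\dots,V_t\in L^*$ satisfy*
$$\sum_{u\notin S'}D_u\bigl|\log|V_k|_u\bigr|\le DH.$$
*Let $\Gamma$ be generated by the $S'$-units and the $V_k$, and suppose that its rank $r$ is positive. Then $r\le s'+t$, and $(*)$ holds with*
$$\Omega=(rH)^rD^2(DQ)^{s'}|\Delta_L|.$$

**Proof:** Put $\mathcal L(\alpha)=(D_u\log|\alpha|_u)_u$, so that $\|\mathcal L(\alpha)\|_1=2Dh(\alpha)$. Let $V_1,\dots,V_{t'}$ be a maximal subfamily independent modulo $S'$-units. Then $r=s'-1+t'$.

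Fix $u_0\in S'$. For $k\le t'$, let $\mathbf v_k$ be the vector that agrees with $\mathcal L(V_k)$ outside $S'$, vanishes on $S'\setminus\{u_0\}$, and has coordinate sum zero. The $\mathbf v_k$ and the vectors $\mathbf e_u-\mathbf e_{u_0}$, for $u\in S'\setminus\{u_0\}$, form a basis of the real span of $\mathcal L(\Gamma)$. Each has $1$-norm at most $2DH$.

In this basis, the lattice generated by the images of the $S'$-units and of $V_1,\dots,V_{t'}$ has covolume equal to the $S'$-regulator $R_{S'}$. By averaging, some translate of the cube of side $R/(rH)$ contains at least $(R/(rH))^r/R_{S'}$ lattice points. Their differences have $1$-norm at most $2DR$. Finally, the standard estimate for the $S'$-regulator ([7], Section 2) implies
$$R_{S'}\le D^2|\Delta_L|\prod_{u\in S',\ u\nmid\infty}\log \mathrm Nu\le D^2|\Delta_L|(DQ)^{s'}.\qquad\square$$

### 3.3 Modular units near a cusp

Let $\mathcal F$ be the field of modular functions of level $N$ with Fourier coefficients in $\mathbb Q(\zeta_N)$. It is Galois over $\mathbb Q(j)$ with group $\mathrm{GL}_2(\mathbb Z/N\mathbb Z)/\pm1$, and $\mathcal F^G$ is the function field of $X_G$. For $0\neq a\in(N^{-1}\mathbb Z/\mathbb Z)^2$, let $u_a\in\mathcal F$ be the $12N$-th power of the Siegel function of index $a$. We use the following facts from [10], Chapter 2, and [5], Sections 2 and 4.

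**(a)** We have $u_a^\sigma=u_{a\sigma}$ for $\sigma\in\mathrm{GL}_2(\mathbb Z/N\mathbb Z)$.

**(b)** Both $u_a$ and $N^{12N}/u_a$ are integral over $\mathbb Z[j]$.

**(c)** The divisors of the $u_a$ generate a subgroup of finite index in the group of cuspidal divisors of degree zero on $X(N)$.

**(d)** In the variable $x=q^{1/N}$,
$$u_a=\gamma_ax^{\nu_a}\prod_{(\zeta,i)}(1-\zeta x^i)^{12N},\qquad|\nu_a|\le N^2 .$$
Here $\zeta^N=1$, $i\ge1$, and each $i$ occurs at most twice. The numbers $\gamma_a$ and $N^{12N}/\gamma_a$ are algebraic integers, and $h(\gamma_a)=O(N)$.

**(e)** At any non-cuspidal algebraic point, $h(u_a)\le Nh(j)+O(N^2)$.

Fix $v\in S$ and an embedding $\overline{\mathbb Q}\subset\mathbb K$ extending it. Let $\tilde P\in X(N)(\overline{\mathbb Q})$ be a non-cuspidal point with
$$\lambda:=\log|j(\tilde P)|\ge10 .$$
Inverting the $q$-expansion of $j$ (Tate's theory, or [5], Section 2), we find $x_0\in\mathbb K$ at which this expansion takes the value $j(\tilde P)$, with
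$$0<|x_0|^N\le2e^{-\lambda}.\tag{7}$$

Evaluation at $\tilde P$ and substitution of $x_0$ are two homomorphisms from the ring $\overline{\mathbb Q}[j,(u_a)_a]$ to $\mathbb K$. They agree on $\overline{\mathbb Q}[j]$, which is the ring of invariants of the finite group $\mathrm{SL}_2(\mathbb Z/N\mathbb Z)$. Hence they are conjugate under this group ([6], Chapter V, §2, no. 2). We may thus fix $\sigma\in\mathrm{SL}_2(\mathbb Z/N\mathbb Z)$ with
$$u_a(\tilde P)=u_a^\sigma(x_0)\quad\text{for all }a.$$
Let $\mathfrak c(\sigma)$ be the cusp of $X(N)$ at which a function $f$ has the expansion $f^\sigma(x)$.

**Lemma 4** *Let $g=\prod u_a^{e_a}$ be non-constant, with $\sum|e_a|\le F$. Suppose that $g^\sigma$ has order zero in $x$ and constant term $\gamma$. If $\lambda\ge c_2N^2\log(NF)$, then*
$$0<|g(\tilde P)/\gamma-1|\le e^{-\lambda/(2N)}.$$

**Proof:** Write $\log(g^\sigma/\gamma)=\sum_{i\ge1}\beta_ix^i$. By (d), the number $i\beta_i$ lies in $\mathbb Z[\zeta_N]$, and its conjugates have modulus at most $24NFi^2$. In particular $|\beta_i|\le24NFi$ in $\mathbb K$.

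Let $i_0$ be the least index with $\beta_{i_0}\ne0$. The non-zero differential $dg/g$ vanishes to order $i_0-1$ at $\mathfrak c(\sigma)$, and its only poles are simple poles at cusps. Its number of zeros is therefore at most $2\,\mathrm{genus}(X(N))-2+\#\{\text{cusps}\}$. This equals one sixth of the degree of $j$ on $X(N)$, so $i_0\le N^3$.

Liouville's inequality now gives $|\beta_{i_0}|\ge(NF)^{-O(N)}$, while
$$\Bigl|\sum_{i>i_0}\beta_ix_0^i\Bigr|\le(NF)^{O(1)}|x_0|^{i_0+1}.$$
By (7) we have $|x_0|\le2(NF)^{-c_2N}$. For large $c_2$, the sum $\sum\beta_ix_0^i$ is thus non-zero, and its absolute value is at most
$$(NF)^{O(1)}|x_0|\le\tfrac18e^{-\lambda/(2N)}.$$
Its exponential is $g(\tilde P)/\gamma$. □

### 3.4 Estimation of $\lambda$

**Proposition 2** *Let $L/K$ be a Galois extension of degree $d'\le N$, unramified outside $S$ and the primes dividing $N$. Let $X$ be a modular curve of level $N$ over $K$ whose cusps form $n\ge3$ Galois orbits over $L$, with $d'\le3n$. Suppose that $j(\tilde P)\in\mathcal O_S$, and that the images of $\tilde P$ and $\mathfrak c(\sigma)$ on $X$ are $L$-rational. Then*
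$$\lambda\le(Z\log h_0)^{O(s)},\qquad h_0=\max\{3,h(j(\tilde P))\}.\tag{8}$$

**Proof:** Put $t=n-2$ and $D=dd'$. Then
$$1\le t\le N^2,\qquad d'\le9t,\qquad D\le18st.$$

*The units.* By (a), the norm of $u_a$ from $L\mathcal F$ to $L(X)$ is a product of at most $N^4$ of the functions $u_b$. Pull back an $L$-rational cuspidal divisor of degree zero from $X$ to $X(N)$, apply (c), and push forward. This shows that the divisors of the norms span, over $\mathbb Q$, the space of all such divisors. That space has dimension $n-1$.

Choose norms $f_0,\dots,f_t$ whose divisors form a basis, and let $\nu_k$ be the order of $f_k^\sigma$ in $x$. Then $|\nu_k|\le N^6$. The $\nu_k$ are not all zero, so we may assume $\nu_0\ne0$. The functions
$$g_k=f_k^{\nu_0}f_0^{-\nu_k}\in L(X),\qquad 1\le k\le t,$$
have independent divisors and have order zero at $\mathfrak c(\sigma)$. Each is a product of at most $2N^{10}$ factors $u_a^{\pm1}$. By the rationality assumption,
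$$V_k=g_k(\tilde P)/g_k(\mathfrak c(\sigma))\in L^*.$$
By (d) and (e), these numbers have height at most $B=N^{O(1)}h_0$. By (b) and (d), at every place $u$ of $L$ not above $S$,
$$\bigl|\log|V_k|_u\bigr|\le48N^{11}\bigl|\log|N|_u\bigr|.\tag{9}$$

*Independence.* Suppose that the $V_k$ are multiplicatively dependent. Apply Lemma 1 to $L^*$ modulo torsion, with the height as norm. This gives a non-trivial relation $\prod V_k^{b_k}=1$ with $|b_k|\le2D^2(2tB/\delta)^t$. The function $g=\prod g_k^{b_k}$ is non-constant and takes the same value at $\tilde P$ and at $\mathfrak c(\sigma)$. For this function we may take $\log F\le Z^{O(1)}\log h_0$ in Lemma 4. That lemma then forces $\lambda\le Z^{O(1)}\log h_0$, which implies (8).

We may therefore assume that the $V_k$ are independent. We may also assume $\lambda\ge c_2N^2\log(2N^{11})$. Let $w$ be the place of $L$ given by our embedding. Lemma 4 gives
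$$|V_k-1|_w\le e^{-\lambda/(2N)},\qquad1\le k\le t.$$

*The estimate.* Let $S'$ consist of the places of $L$ above $S$, with $w$ omitted if it is finite. In that case the $V_k$ are $w$-units. By (9), Lemma 3 applies with $H=48N^{12}$. We have $s'\le9st$, and hence $r\le10st$.

Since $L/K$ is Galois, its different divides $d'\prod\mathfrak p$, where the product is over the primes of $K$ that ramify in $L$. Therefore
$$|\Delta_L|\le\bigl(|\Delta_K|N^{2d}Q^s\bigr)^{d'}\le Z^{O(st)}.$$
It follows that $(8p)^D\Omega\le Z^{O(st)}$. Proposition 1, with $U=\lambda/(2N)$ and $r/t\le10s$, now gives (8). □

### 3.5 The choice of $L$ and the proof of (1)

Let $P\in Y_G(\mathcal O_S)$. We may assume $h_0=h(j(P))>10s$. Choose $v\in S$ with $\lambda=\log|j(P)|_v\ge h_0/s$, a point $\tilde P$ above $P$, and $\sigma$ as in Section 3.3.

**Case 1:** $X_G$ has at least three cusps.

Let $\mathfrak c_0$ be the image of $\mathfrak c(\sigma)$ on $X_G$. The field of definition of any cusp lies in $K(\zeta_N)$. It is abelian over $K$, so all conjugates of the cusp are rational over it. We choose $L$ as follows.

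- If $\mathfrak c_0$ has degree at least $3$ over $K$, take $L=K(\mathfrak c_0)$.
- Otherwise, if some cusp $\mathfrak c_1$ has degree at least $3$, take $L=K(\mathfrak c_0,\mathfrak c_1)$.
- If all cusps have degree at most $2$, take $L=K(\mathfrak c_0,\mathfrak c_1,\mathfrak c_2)$ for three distinct cusps.

In each case $n\ge3$, and $d'$ is at most $n$, $2n$ or $8$ respectively. So Proposition 2 applies with $X=X_G$.

**Case 2:** $X_G=X_0(N)$ with $N$ prime.

As in [4], we pass to a covering. Here $G$ is the upper triangular group, and
$$\mu=(N-1)/\gcd(12,N-1)\ge2.$$
For $i=1,2$, let $G_i\subset G$ consist of the matrices whose $i$-th diagonal entry has twelfth power $1$. Each $X_{G_i}\to X_0(N)$ is a cyclic covering of degree $\mu$ defined over $\mathbb Q$.

The cusps of $X_{G_i}$ correspond to the orbits of $G_i\cap\mathrm{SL}_2$ on non-zero column vectors $(y,z)^T$, and the image of $\mathfrak c(\sigma)$ corresponds to the first column of $\sigma$. There are $\mu$ orbits with $z=0$ and $\mu$ with $z\ne0$.

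A matrix $\left(\begin{smallmatrix}1&*\\0&b\end{smallmatrix}\right)$ acts on constant terms of $q$-expansions by $\zeta_N\mapsto\zeta_N^b$. A cusp is therefore rational if its vector is fixed by elements of $G_i$ of every determinant $b$. For $z=0$ the matrices $\left(\begin{smallmatrix}1&0\\0&b\end{smallmatrix}\right)\in G_1$ have this property. For $z\neq0$ the matrices $\left(\begin{smallmatrix}b&(1-b)y/z\\0&1\end{smallmatrix}\right)\in G_2$ do. Choose $i$ so that the image of $\mathfrak c(\sigma)$ on $X=X_{G_i}$ is rational. This curve has at least $\mu$ rational cusps out of $2\mu$, so $n\ge\mu+1\ge3$ over any field.

Let $L$ be the field of definition over $K$ of the image of $\tilde P$ on $X$. Since $j(P)\ne0,1728$, the field $L$ is cut out by the twelfth power of a diagonal character of the Galois action on $E[N]$, where $E/K$ is an elliptic curve representing $P$. So $L/K$ is cyclic of degree at most $\mu$. At a prime outside $S$ not dividing $N$, the curve $E$ has potentially good reduction. Inertia there acts through automorphisms of the reduced curve [18], and these have order dividing $12$. Thus $L/K$ is unramified at such primes, and Proposition 2 applies again.

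In both cases (8) gives $h_0\le s\lambda\le(Z\log h_0)^{c_3s}$. Since $(\log h_0)^{c_3s}\le(2c_3s)^{c_3s}h_0^{1/2}$, we conclude that
$$h_0\le(2c_3sZ)^{2c_3s}\le Z^{cs}.$$
This proves the Theorem. □

## 4 Comparison with earlier bounds

Table 1 shows the dependence on the level for fixed $K$ and $S$.

**Table 1**

| Curves | Earlier bound for $h(j(P))$ | Bound (1) |
|---|---|---|
| at least three cusps | $N^{O(sN)}$, [19], [7] | $N^{O(s)}$ |
| $X_0(N)$, $N$ prime, positive genus | exponential in a power of $N$, [20], [8] | $N^{O(s)}$ |
| $X_{\rm ns}^+(N)$ over $\mathbb Z$, $N\ge7$ prime | $N^{O(k)}$, where $k\ge3$ divides $(N-1)/2$, [2] | $N^{O(1)}$ |

In the last row, $k$ may have to be $(N-1)/2$. When Runge's condition holds, (1) has the same dependence on $N$ as the bound of Bilu and Parent [5]. In that case Zywina's bound [23] is better than ours, since its exponent does not depend on $s$.

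It is known that several small linear forms give more than one does; see Loxton [13], Philippon and Waldschmidt [16], and Gaudron [9]. In the explicit estimates known to us, however, the constant remains exponential in the number $r$ of logarithms even when $t$ is proportional to $r$. Proposition 1 gives up the sharp dependence on $B$ in order to avoid this. On $X_{\rm ns}^+(p)$, Bajolet, Bilu and Matschke [1] used the many relations supplied by an integral point to reduce Baker's bound numerically.

## 5 An application to Galois representations

Let $E/K$ be an elliptic curve without complex multiplication over $\overline K$. Call a prime $\ell$ *exceptional* if the image $G_\ell$ of $\mathrm{Gal}(\overline K/K)$ in $\mathrm{Aut}(E[\ell])$ does not contain $\mathrm{SL}_2(\mathbb F_\ell)$. For $\ell\nmid\Delta_K$, this means that the representation is not surjective.

Serre [17] proved that each such $E$ has finitely many exceptional primes, and asked whether they are bounded in terms of $K$. We do not bound their size. For $S$-integral $j$-invariants we obtain a uniform bound on their number. Put $Z_0=2Q|\Delta_K|$.

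**Theorem′** *Let $E/K$ be as above, with $j(E)\in\mathcal O_S$.*

*(i) Every exceptional prime $\ell\ge17$ satisfies $\ell\ge h(j(E))^{1/(cs)}/Z_0$.*

*(ii) There are at most $c's\log Z_0$ exceptional primes.*

*(iii) If $h(j(E))\ge Z_0^{2cs}$, there are at most $c's$ exceptional primes. This condition excludes only finitely many values of $j(E)$.*

**Proof:** Let $\ell\ge17$ be exceptional. By Dickson's classification ([17], §2) there are two possibilities.

In the first, $G_\ell$ lies in a Borel subgroup, and $E$ gives an $S$-integral point on $X_0(\ell)$.

In the second, $G=\pm G_\ell$ has order prime to $\ell$, and $G\cap\mathrm{SL}_2(\mathbb F_\ell)$ has at most $\max\{2(\ell+1),120\}$ elements. This group then has at least three orbits on the $\ell^2-1$ non-zero vectors. So $E$ gives an $S$-integral point on a modular curve of level $\ell$ over $K$ with at least three cusps.

In either case the Theorem yields
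$$h(j(E))\le(\ell Z_0)^{cs},\tag{10}$$
which is (i). In either case $G_\ell\cap\mathrm{SL}_2(\mathbb F_\ell)$ also has at most $\ell^2-1$ elements, so $G_\ell$ has index at least $\ell$ in $\mathrm{GL}_2(\mathbb F_\ell)$.

Building on Masser and Wüstholz [14], Lombardo ([12], Theorem 1.1) proved that the index of the adelic Galois image in $\mathrm{GL}_2(\widehat{\mathbb Z})$ is at most
$$c_4\,d^{c_5}\max\{1,h_F(E),\log d\}^{2c_5}.$$
Here $h_F(E)$ is the stable Faltings height, which is at most $h(j(E))/12+O(1)$ by [21].

Let $\ell_1<\dots<\ell_k$ be the exceptional primes that are at least $17$, and suppose $k\geq1$. The adelic index is at least their product. Applying (10) to $\ell_1$, we obtain
$$\ell_1^k\le\ell_1\cdots\ell_k\le(\ell_1Z_0)^{c_6s},$$
and therefore
$$k\le c_6s\left(1+\frac{\log Z_0}{\log\ell_1}\right).$$
Adding the six primes below $17$ gives (ii). Under the hypothesis of (iii), part (i) gives $\ell_1\ge Z_0$, so $k\le2c_6s$. The last assertion follows from Northcott's theorem. □
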